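\documentclass[aps,pra,twocolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vp}{\mathbf{p}}

\begin{document}

\title{Structure and spectrum of large-vorticity vortices of atomic Fermi superfluid in a spherical bubble trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiply quantized vortices of an equal-population atomic Fermi superfluid on a thin spherical shell are obtained in closed form from the zero-temperature Bogoliubov-de Gennes equation, in the limit of large vorticity $\nu$ and at any coupling in the BCS-Bose-Einstein condensation (BEC) crossover. A superfluid belt separates two polar cores. The cores are empty in the BEC regime. In the BCS regime they contain a uniform normal gas at rest and have radius $\nu a/2$, where $a$ is the scattering length. Energy bounds valid for arbitrary gap profiles prove that the self-consistent vortex of lowest energy has this structure on the whole sphere in the BEC regime, and outside two explicit rings around the core edges in the BCS regime. Inside the rings it is proved for profiles free of microscopic stripes. The density peak and reversed current known at low vorticity carry vanishing weight in the inner core. The closed form also gives the maximal vorticity, the angular momentum, and the number of in-gap levels crossing zero energy.
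\end{abstract}
\maketitle

\section{Introduction}
A multiply quantized vortex (MQV) is a zero of the order parameter around which the phase winds $\nu>1$ times. An MQV usually splits in an unbounded system, but confinement can hold it together. Such vortices have been predicted and observed in small superconductors~\cite{Schweigert,Cren} and produced in rotating bosonic condensates~\cite{Engels}. In the Ginzburg-Landau theory, their structure is known to simplify when $\nu$ is large~\cite{Hakim,Penin}.

Bubble traps~\cite{Carollo} confine cold atoms to a closed surface and may therefore host MQVs~\cite{White}. Building on the BCS theory on a sphere~\cite{He22}, He and Chien~\cite{He23} solved the Bogoliubov-de Gennes (BdG) equation numerically for a pair of polar vortices with $\nu=1,2,3$ at two couplings. They found a density peak and a reversed current in the cores of MQVs on the BCS side of the BCS-Bose-Einstein condensation (BEC) crossover, and they argued heuristically that there are $\nu$ branches of in-gap states. Vortex lattices on the sphere have since been treated in the Ginzburg-Landau theory~\cite{Sony}. Here we solve the model of Ref.~\cite{He23} analytically when $\nu$ and the radius $R$ are both large, at any ratio $\nu/R$ and any coupling.

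We obtain five results. (1) The gap, density, and current have the closed forms of Eqs.~\eqref{eq:belt} and \eqref{eq:core}. For chemical potential $\mu\le0$, every self-consistent vortex of lowest energy converges to them on the whole sphere. (2) For $\mu>0$, the same holds outside two explicit rings, which shrink to circles as $\mu\to0$. Inside the rings we prove optimality only among profiles without microscopic stripes. (3) With no assumption on the profile, the inner core converges in the mean to a uniform normal gas at rest. A density peak or counterflow of finite strength can thus occupy only a vanishing fraction of it. (4) For $\mu>0$ the stripe-free vortex exists up to $\nu=2R/a$, regardless of the density. Its angular momentum is reduced from $\nu/2$ per atom by an explicit amount. (5) For the same vortex, we find the net number of levels that have crossed zero energy as a function of the angular momentum. For small cores its maximum rises continuously from $0$ at $\mu=0$ to $\nu$ in the BCS limit.

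Several ingredients have appeared before. Bruun and Viverit~\cite{Bruun} modeled a vortex by a normal core with a radius of about $\nu$ coherence lengths. Normal regions in rotating Fermi gases were discussed in Refs.~\cite{Lundh,Bausmerth}. The uniform 2D crossover was solved in Ref.~\cite{Randeria}, and pair breaking by a uniform flow, which is abrupt in 2D, is treated in Refs.~\cite{Zagoskin,Tada}. For planar MQVs, the quasiclassical count of $\nu$ branches is due to Volovik~\cite{Volovik}, while reversed currents and density oscillations were found numerically in Refs.~\cite{Rainer,Hu}. Prem \emph{et al.}~\cite{Prem} related the missing angular momentum to the spectral asymmetry, using a prescribed gap profile. Translation invariance of BCS minimizers has been proved in certain cases without flow~\cite{Deuchert}. To our knowledge, the closed-form vortex across the crossover and the proof that self-consistent solutions approach it are new.

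Sec.~\ref{sec:theory} defines the model and derives the energy bounds. Sec.~\ref{sec:result} states and proves the results on the structure and spectrum, and then discusses what remains open. Sec.~\ref{sec:conclusion} gives a summary.

\section{Theoretical background}\label{sec:theory}

\subsection{BdG equation on sphere}
We work at zero temperature with $\hbar=2M=1$, where $M$ is the fermion mass. We write $x_+=\max(x,0)$, $\rho=R\sin\theta$, and $\int_\vp=\int d^2p/(2\pi)^2$. Let $P$ project on the spherical harmonics with $l(l+1)\le\Lambda^2R^2$. The BdG Hamiltonian is
\begin{equation}
H=\begin{pmatrix}T&P\Delta P\\ P\Delta^*P&-T\end{pmatrix},\qquad T=P(-\nabla^2-\mu),
\end{equation}
and the mean-field grand potential is
\begin{equation}\label{eq:F}
\cF=\frac1g\int|\Delta|^2\,dA+\Tr\,T-\frac12\Tr|H|.
\end{equation}
The coupling constant is fixed by the two-body binding energy $2\kappa^2$, with $\kappa=1/a$, through
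\begin{equation}
\frac1g=\int_{|\vp|\le\Lambda}\frac{d^2p}{(2\pi)^2}\frac1{2p^2+2\kappa^2}
=\frac{\ln(1+\Lambda^2/\kappa^2)}{8\pi}.
\end{equation}
This is the model of Ref.~\cite{He23} with the radius and area factors restored. We take $\mu>-\kappa^2$ and refer to $\mu>0$ as the BCS regime and to $\mu\le0$ as the BEC regime.

\subsection{Vortex solutions}\label{sec:local}
A pair of polar vortices has $\Delta=f(\theta)e^{i\nu\phi}$, where $f$ may be complex. A \emph{lowest-energy vortex} is a minimizer of $\cF$ over all $f$ at given $\nu$. It exists because $\Tr|H|$ depends on finitely many harmonics of $\Delta$ and grows at most linearly in them.

A minimizer is self-consistent. Indeed, $\Tr|H|$ is the maximum of $\Tr\,SH$ over $-1\le S\le1$, attained at $S=\sgn H$. Minimizing over $f$ at that $S$ gives the gap equation
\begin{equation}
\Delta(\mathbf r)=\frac g2S_{12}(\mathbf r,\mathbf r)=g\sum_{E_n>0}u_n(\mathbf r)v_n^*(\mathbf r),
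\end{equation}
where zero modes, if any, enter with weight $1/2$. It follows that $|f|\le gP(\mathbf r,\mathbf r)/2$, which is bounded uniformly in $R$. All profiles below are taken to be bounded uniformly in $R$ at fixed $\Lambda$.

The large-vorticity limit is $R\to\infty$ with $\nu/R$ tending to a positive constant and $\mu,\kappa$ fixed, followed by $\Lambda\to\infty$. The momentum per atom of the superflow,
\begin{equation}
q(\theta)=\frac{\nu}{2R\sin\theta},
\end{equation}
stays finite away from the poles. We call a sequence of profiles \emph{stripe-free} if, for every fixed length $y$,
\begin{equation}\label{eq:sf}
\int|f(\theta+y/R)-f(\theta)|^2d\theta\to0\quad\text{as }R\to\infty .
\end{equation}
This allows jumps and includes every sequence of bounded total variation. It excludes microscopic modulations of finite amplitude over a finite fraction of the sphere.

We first need the energy density of a uniform flow with $|\Delta|^2=d$. With $x$ along the flow, define
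\begin{equation}
\xi=p^2+q^2-\mu,\quad h=2qp_x,\quad E=\sqrt{\xi^2+d}.
\end{equation}
The BdG levels are $h\pm E$, so the energy density is
\begin{equation}\label{eq:omega}
\omega(d)=\frac dg+\int_\vp\big[\xi-\max(E,|h|)\big].
\end{equation}
We write $\omega_\Lambda$ when the cutoff is kept and $\omega$ for its limit.

Introduce $\beta\ge0$ by $2\beta^2=\sqrt{(\mu-q^2)^2+d}-(\mu-q^2)$. Then
\begin{equation}\label{eq:beta}
\begin{split}
d&=4\beta^2(\beta^2+\mu-q^2),\\
E^2&=(\xi-2\beta^2)^2+4\beta^2p^2 .
\end{split}
\end{equation}
Dropping $h$ in Eq.~\eqref{eq:omega} and integrating over $\xi$ gives the function
\begin{equation}\label{eq:omega0}
\omega_0(d)=\frac1{4\pi}\Big[d\ln\frac\beta\kappa-(\beta^2+\mu-q^2)^2\Big],
\end{equation}
with $\omega_0'=\ln(\beta/\kappa)/4\pi$. Since $E\ge2\beta p$, we have $\omega=\omega_0$ when $\beta\ge q$.

When $\beta<q$, let $\vartheta$ be the polar angle of $\vp$ and put $c=q|\cos\vartheta|$. By Eq.~\eqref{eq:beta}, $E<|h|$ holds only for $c>\beta$, on an interval $p_-<p<p_+$ of length
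\begin{equation}\label{eq:ppm}
p_+-p_-=2\sqrt{c^2-\beta^2}.
\end{equation}
At its ends $E_\pm=2cp_\pm$. Therefore,
\begin{equation}
\int_{p_-}^{p_+}\frac{p\,dp}{E}=\mathrm{artanh}\frac{\xi_+-\xi_-}{E_++E_-}=\mathrm{arcosh}\frac c\beta .
\end{equation}
The integral of the last expression over $\vartheta$ is $2\pi\ln(q/\beta)$, as one checks by differentiating with respect to $q/\beta$. The region $E<|h|$ thus adds $\ln(q/\beta)/4\pi$ to $\omega_0'$, and in all cases
\begin{equation}\label{eq:slope}
\omega'(d)=\frac1{4\pi}\ln\frac{\max(\beta,q)}{\kappa}.
\end{equation}

As $d$ grows from zero, $\beta^2$ increases from $(q^2-\mu)_+$, so $\omega$ is convex. Define
\begin{equation}
q_c^2=\kappa^2+\min(\mu,0).
\end{equation}
The unique minimizer is $d_*=4\kappa^2(\kappa^2+\mu-q^2)$, corresponding to $\beta=\kappa$, if $q<q_c$. It is $d_*=0$ if $q>q_c$. The minimum is
\begin{equation}\label{eq:omegastar}
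\omega_*=-\frac1{4\pi}\big[\mu_++(q_c^2-q^2)_+\big]^2 .
\end{equation}

This local calculation does not yet determine the vortex. The Doppler shift $h$ acts like a Zeeman field in each channel, so a modulated state of the Larkin-Ovchinnikov type~\cite{LO} might have a lower energy. The next two subsections address that possibility.

\subsection{Reduction to flat strips}\label{sec:strips}
Divide the sphere into zones $I$ of width at most $\epsilon$ in $\theta$. Replace each zone by a flat strip, periodic in both directions, with length $2\pi\rho_I$ and width $R|I|$. Here $\rho_I$ is evaluated at the midpoint $\theta_I$. After the square roots of the area elements are absorbed in the wave functions, both Hilbert spaces become $L^2(d\theta\,d\phi)$, and $\Delta$ is the same multiplication operator in both. We mark the strip operators by primes and denote the Hilbert-Schmidt norm by $\|\cdot\|_2$. For large $R$,
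\begin{equation}\label{eq:HS}
\|P-P'\|_2+\|T-T'\|_2\le c_\epsilon R,
\end{equation}
where $c_\epsilon\to0$ as $\epsilon\to0$.

To prove this, note that $P$ and $T$ are bounded, compactly supported functions of the Laplacian with a single jump. By counting eigenvalues, either function can be replaced by a smooth one, $\Phi$, at the cost of an arbitrarily small multiple of $R$ in the norm. The diagonal kernel of $\Phi^2$ is uniformly $O(R^2)$ with respect to $d\theta\,d\phi$ in both geometries. At a similarly small cost, we may therefore multiply by a smooth function $\chi(\theta)$ that vanishes near the zone boundaries and the poles.

We now use two standard facts~\cite{Zworski}. A smooth compactly supported function of the Laplacian is a semiclassical pseudodifferential operator with small parameter $1/R$, whose principal symbol is the same function of the classical kinetic energy. Moreover, the squared Hilbert-Schmidt norm of such an operator is $(R/2\pi)^2$ times the squared $L^2$ norm of its symbol, up to $o(R^2)$. The two symbols here are $\chi\Phi(p_\theta^2+p_\phi^2/\sin^2\theta)$ and $\chi\Phi(p_\theta^2+p_\phi^2/\sin^2\theta_I)$. Their difference vanishes in $L^2$ as $\epsilon\to0$, which proves Eq.~\eqref{eq:HS}.

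Since $f$ is bounded and $H-H'$ has rank $O(R^2)$, the trace norm of $H-H'$ is $O(c_\epsilon R^2)$. The same is true of $T-T'$. Consequently,
\begin{equation}\label{eq:sum}
\cF[f]=\sum_I\cA_I\,e_I[f]+o(R^2),
\end{equation}
where $\cA_I$ is the area of a strip and $e_I$ is its grand potential per area. From here on, $o(\cdot)$ refers to the limits $R\to\infty$, $\epsilon\to0$, and $\Lambda\to\infty$, taken in this order. Eq.~\eqref{eq:sum} holds uniformly in $f$, however rapidly $f$ oscillates.

On one strip, $\Delta=f(y)e^{2iqx}$ with $q=q(\theta_I)$. We drop the label $I$, denote the average over $y$ by a bar, and expand $f=\sum_sf_se^{2isy}$.

Suppose that $f$ is stripe-free. Averaging Eq.~\eqref{eq:sf} over a finite range of shifts shows that $\sum_{|s|>\delta}|f_s|^2\to0$ for every $\delta>0$. If $B(\vp)$ is a cutoff or kinetic factor in $H'$, then
\begin{equation}
\|[B,f]\|_2^2=\sum_{\vp,s}|B(\vp+2s\hat{\mathbf y})-B(\vp)|^2|f_s|^2
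\end{equation}
is $o(R^2)$. The factors in $\Tr\,H'^j$ can therefore be reordered at a cost $o(R^2)$. By polynomial approximation, every continuous $\Phi$ with $\Phi(0)=0$ satisfies
\begin{equation}\label{eq:weyl}
\Tr\,\Phi(H')=\cA\int_\vp\overline{\mathrm{tr}\,\Phi\big(H(\vp,y)\big)}+o(R^2).
\end{equation}
Here $H(\vp,y)$ is the $2\times2$ matrix of the uniform problem with gap $f(y)$. In particular,
\begin{equation}\label{eq:LDA}
e[f]=\overline{\omega_\Lambda(|f|^2)}+o(1)\ge\omega_*-o(1)
\end{equation}
for stripe-free $f$ and bounded $q$. The last step holds because $\omega_\Lambda\to\omega$ locally uniformly, $\omega_\Lambda$ is convex where $\beta\ge q$, and $\omega\to\infty$ at large $d$.

\subsection{Energy bounds for arbitrary profiles}\label{sec:bounds}
We now drop the stripe-free condition. For $\mu>0$, define
\begin{equation}\label{eq:qpm}
\begin{split}
q_1&=\max\big(\kappa/2,\ \kappa-\sqrt\mu\big),\\
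q_2&=\min\big(\mathrm e\kappa,\ \sqrt{\kappa^2+\mu}\big),
\end{split}
\end{equation}
where $\mathrm e=2.718\ldots$. For $\mu\le0$, put $q_1=q_2=q_c$. We will show that
\begin{equation}\label{eq:lower}
e[f]\ge\omega_*-o(1)\quad\text{for all }f
\end{equation}
if $q<q_1$, if $q>q_2$, or if $\mu\le0$.

We use a zero-temperature form of the relative-entropy estimate of BCS theory~\cite{FHSS}. Let $A$ and $V$ be Hermitian matrices, let $a_i$ be the eigenvalues of $A$, and let $S_0=\sgn A$, now with $\sgn\,0=1$. In the eigenbasis of $A$,
\begin{equation}\label{eq:lemma}
\Tr|A+V|\le\Tr|A|+\Tr\,S_0V+\sum_{ij}\frac{|V_{ij}|^2}{|a_i|+|a_j|},
\end{equation}
where terms with $V_{ij}=0$ are omitted. For the proof, put $D=\sgn(A+V)-S_0$. The left side equals $\Tr|A|+\Tr\,S_0V+\Tr\,VD+\Tr\,AD$. Since both sign matrices square to one,
\[
\Tr\,AD=-\tfrac12\Tr|A|D^2=-\tfrac14\sum_{ij}(|a_i|+|a_j|)|D_{ij}|^2.
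\]
Maximizing over each $D_{ij}$ gives Eq.~\eqref{eq:lemma}.

\emph{Fast flow.} Let $A$ be the Hamiltonian at $f=0$ and $V$ the pairing term, so that $\Tr\,S_0V=0$. To avoid small denominators, replace $A$ by $A+\delta S_0$. This changes $e$ by $O(\delta)$, and we let $\delta\to0$ after the sums have become integrals.

The component $f_s$ creates pairs of momentum $2(q,s)$. The cutoff restricts their relative momentum to $|\vp|\le\Lambda$, and $|\xi+h|+|\xi-h|=2\max(|\xi|,|h|)$. After a rotation of the momentum axes we find
\begin{align}
e[f]-e[0]&\ge\sum_s|f_s|^2K\big(\sqrt{q^2+s^2}\big)-o(1),\\
K(q)&=\frac1g-\int_{|\vp|\le\Lambda}\frac{d^2p}{(2\pi)^2}\frac1{2\max(|\xi|,|h|)}.
\end{align}
For $q^2>\mu$, the inequality $\max(|\xi|,|h|)\ge\xi$ gives
\begin{equation}
K(q)\ge\frac1{8\pi}\ln\frac{1+\Lambda^2/\kappa^2}{1+\Lambda^2/(q^2-\mu)}.
\end{equation}
The right side increases with $q$ and is positive for $q^2>\kappa^2+\mu$.

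For $\mu>0$ and bounded $q$ there is a second estimate. The term $1/g$ and the region $|\xi|>|h|$ together contribute $\omega'(0)=\ln(q/\kappa)/4\pi$. By Eq.~\eqref{eq:ppm}, the integral over the remaining region is $\int d\vartheta\,(p_+-p_-)/(16\pi^2c)\le1/4\pi$. Hence $K(q)\ge[\ln(q/\kappa)-1]/4\pi-o(1)$.

Combining the two estimates, we obtain for large $\Lambda$
\begin{equation}\label{eq:fast}
e[f]\ge e[0]+K_0\,\overline{|f|^2}-o(1).
\end{equation}
One constant $K_0>0$ serves for all $q$ above any fixed value larger than $q_2$, so the poles are included. Since $e[0]\to-\mu_+^2/4\pi=\omega_*$, Eq.~\eqref{eq:lower} follows for $q>q_2$.

\emph{Slow flow.} Let $q$ be bounded and put $d=\overline{|f|^2}$. We first keep the pairing only between relative momenta with $|\vp|\le\Lambda-q$. Every discarded matrix element involves one of $O(\cA\Lambda)$ states whose energy has magnitude of order $\Lambda^2$. For each such state, the squared matrix elements sum to at most $d$. By Eq.~\eqref{eq:lemma}, the discarded terms lower $e$ by at most $Cd/\Lambda$, with $C$ independent of $f$ and $\Lambda$.

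The remaining Hamiltonian splits into blocks $H_0+h$ labeled by $p_x$, where
\begin{equation}
H_0=\begin{pmatrix}\xi&f\\ f^*&-\xi\end{pmatrix}
\end{equation}
acts on a set of modes symmetric under $p_y\to-p_y$. The map $(u,v)\to(-v^*,u^*)$ shows that the eigenvalues of $H_0$ come in pairs $\pm\varepsilon_j$ with $\varepsilon_j\ge0$. The block therefore contributes the energy
\begin{equation}\label{eq:block}
\sum_{p_y}\xi-\sum_j\max(\varepsilon_j,|h|).
\end{equation}

Two facts constrain the $\varepsilon_j$. First, Cauchy interlacing with the upper diagonal block gives $\varepsilon_j\ge\xi_j$ when both sets are arranged in increasing order. In particular,
\begin{equation}
\varepsilon_j\ge\xi_0\equiv(p_x^2+q^2-\mu)_+ .
\end{equation}
Second, the diagonal elements of $H_0^2$ in the plane-wave basis are at most $\xi^2+d=E^2$. For any concave increasing function $G$, Jensen's inequality then gives
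\begin{equation}\label{eq:jensen}
\sum_jG(\varepsilon_j^2)=\tfrac12\Tr\,G(H_0^2)\le\sum_{p_y}G(E^2).
\end{equation}

The function $\max(\sqrt t,|h|)$ is not concave in $t$, so we bound it by one that is. Set $w=(h^2-\xi_0^2)_+^{1/2}$ and $E_*=|h|+w$, and let
\begin{equation}
G(t)=\begin{cases}(t+E_*^2)/(2E_*),&t<E_*^2,\\ \sqrt t,&t\ge E_*^2.\end{cases}
\end{equation}
This function is concave and increasing, with $G(t)\ge\sqrt t$ and $G(\xi_0^2)\ge|h|$. Thus $G(\varepsilon_j^2)\ge\max(\varepsilon_j,|h|)$, and
\begin{equation}\label{eq:slow}
e[f]\ge\frac dg+\int_\vp\big[\xi-G(E^2)\big]-\frac{Cd}\Lambda-o(1),
\end{equation}
where the integral runs over $|\vp|\le\Lambda-q$.

The right side of Eq.~\eqref{eq:slow} is convex in $d$. It tends to $\omega(d)$ whenever $E\ge E_*$ for all $\vp$. If this condition holds for all $d$ near $d_*$, convexity forces the minimum over all $d$ to tend to $\omega_*$, which is Eq.~\eqref{eq:lower}. The condition holds in three cases.

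(i) If $\mu\le0$, then $\xi_0-|h|=(|p_x|-q)^2-\mu\ge0$. Hence $w=0$ and $E\ge\xi_0\ge E_*$ for all $d$ and $q$.

(ii) If $\mu>0$ and $q<\kappa/2$, then $\beta>2q$ near $d_*$. Hence $E\ge2\beta p\ge2|h|\ge E_*$.

(iii) Let $\mu>0$ and $q<\kappa-\sqrt\mu$. Only blocks with $w>0$ need checking, and they have $|p_x|<q+\sqrt\mu$. If $\xi_0>0$, then $w^2=4q^2\mu-(p_x^2-q^2-\mu)^2$. If $\xi_0=0$, then $w=|h|$ and $p_x^2\le\mu$. In both situations $w\le2q\sqrt\mu$, so
\begin{align}
E_*^2-\xi_0^2&=2w(w+|h|)\le8q^2\sqrt\mu\,(q+2\sqrt\mu)\nonumber\\
&<8\sqrt\mu\,(q+\sqrt\mu)^3<d_* .
\end{align}
Since $E^2\ge\xi_0^2+d$, the condition holds near $d_*$. This completes the proof of Eq.~\eqref{eq:lower}.

A weaker bound is available for every bounded $q$. In Eq.~\eqref{eq:block}, use $\max(\varepsilon_j,|h|)\le\varepsilon_j+(|h|-\xi_j)_+$ and apply Eq.~\eqref{eq:jensen} with $G=\sqrt t$. The first term produces $\omega_0(d)$, and $\int_\vp(|h|-\xi)_+\le\mu_+^2/4\pi$. Minimizing over $d$ gives
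\begin{equation}\label{eq:weak}
e[f]\ge-\frac{(\kappa^2+\mu-q^2)_+^2+\mu_+^2}{4\pi}-o(1).
\end{equation}

\section{Result and discussion}\label{sec:result}

\subsection{Vortex structures}
Let $n$ be the total density and $J$ the azimuthal particle current. The large-vorticity solution has a superfluid belt, $q(\theta)<q_c$, in which
\begin{equation}\label{eq:belt}
n=\frac{\kappa^2+\mu-q^2}{2\pi},\quad|\Delta|^2=8\pi\kappa^2n,\quad J=2qn .
\end{equation}
In the two polar cores, $q(\theta)>q_c$, it has
\begin{equation}\label{eq:core}
n=\frac{\mu_+}{2\pi},\qquad\Delta=0,\qquad J=0 .
\end{equation}
We say that a sequence of states \emph{follows} this solution in a region if the averages of $|\Delta|^2$, $n$, and $J$ over every fixed closed zone in the region converge to the averages of these expressions. The \emph{transition rings} are the latitudes with $q_1\le q(\theta)\le q_2$. Our main result has three parts.

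(A) Every sequence of lowest-energy vortices follows Eqs.~\eqref{eq:belt} and \eqref{eq:core} on the whole sphere if $\mu\le0$, and outside the transition rings if $\mu>0$.

(B) On any closed polar cap $Z$ with $q>q_2$, every such sequence also satisfies
\begin{equation}\label{eq:strong}
\int_Z\Big(|\Delta|^2+\Big|n-\frac{\mu_+}{2\pi}\Big|+|J|\Big)dA=o(R^2).
\end{equation}

(C) For any $\mu$, the lowest energy of stripe-free sequences is $\int\omega_*\,dA+o(R^2)$, and $f=\sqrt{d_*}$ attains it. Every stripe-free sequence attaining it follows the solution on the whole sphere. This includes the lowest-energy vortices whenever they are stripe-free.

To prove (A), take a closed zone $Z$ in the stated region and choose the strips so that $Z$ is a union of them. Let $\cF_Z$ be their contribution to Eq.~\eqref{eq:sum}. Replacing the minimizer $f$ by $\sqrt{d_*}$ inside $Z$ leaves the other strips unchanged and cannot lower $\cF$. By Eq.~\eqref{eq:LDA},
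\begin{equation}\label{eq:upper}
\cF_Z[f]\le\int_Z\omega_*\,dA+o(R^2).
\end{equation}

We now use Griffiths' convexity argument~\cite{Griffiths}. Add a term $\lambda\cO$ to the mean-field Hamiltonian, where $\cO$ is the integral over $Z$ of $|\Delta|^2$, of the density operator, or of the current operator. For the current we keep $Z$ away from the poles, which are covered by (B). The reduction to strips still applies, since $\cO$ involves only $P$, the factor $L_z/R$ that is bounded on its range, and a bounded piecewise continuous function of $\theta$. On the strips in $Z$, the three perturbations amount respectively to
\begin{equation}\label{eq:shift}
\begin{gathered}
\kappa\to\kappa\,\mathrm e^{-4\pi\lambda},\qquad\mu\to\mu-\lambda,\\
(q,\mu)\to(q+\lambda,\ \mu+\lambda^2).
\end{gathered}
\end{equation}
The last shift leaves the cutoff where it was, which affects none of the estimates above.

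For small $\lambda$, Eq.~\eqref{eq:lower} holds with the shifted minimum $\omega_*^\lambda$. At $\mu=0$ a shift can make $\mu$ positive, but Eq.~\eqref{eq:weak} then gives the same bound up to $O(\lambda^2)$. On the other hand, the unperturbed ground state is a trial state for the perturbed problem, so $\cF^\lambda[f]\le\cF[f]+\lambda\langle\cO\rangle$. The strips outside $Z$ cancel in this inequality. With Eq.~\eqref{eq:upper}, we obtain
\begin{equation}
\lambda\langle\cO\rangle\ge\int_Z(\omega_*^\lambda-\omega_*)\,dA-O(\lambda^2R^2)-o(R^2).
\end{equation}
Letting $\lambda\to0$ from both sides gives $\langle\cO\rangle=\int_Z\partial_\lambda\omega_*^\lambda\,dA+o(R^2)$. The derivative exists except on the circles $q=q_c$, which have zero area. For the three perturbations it equals $-4\pi\kappa\,\partial_\kappa\omega_*$, $-\partial_\mu\omega_*$, and $\partial_q\omega_*$. By Eq.~\eqref{eq:omegastar}, these are the values of $|\Delta|^2$, $n$, and $J$ in Eqs.~\eqref{eq:belt} and \eqref{eq:core}. This proves (A).

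For (C), Eq.~\eqref{eq:LDA} supplies the lower bound at all bounded $q$, and Eq.~\eqref{eq:fast} supplies it near the poles. A sequence attaining the total lower bound must satisfy Eq.~\eqref{eq:upper} in every zone. The same perturbation argument then applies everywhere.

For (B), fix a large $\Lambda$ and compare the minimizer with the profile set to zero in $Z$. Eq.~\eqref{eq:fast} gives $\int_Z|f|^2dA=o(R^2)$. Therefore $\|H-H''\|_2=o(R)$, where $H''$ is the strip Hamiltonian with free fermions in $Z$. For any Lipschitz function $\Phi$ with constant $L$,
\begin{equation}
\|\Phi(H)-\Phi(H'')\|_2\le L\|H-H''\|_2 .
\end{equation}
Apply this to the sign function smoothed over a width $\delta$, and to a bump of that width which bounds the smoothing error. The free strips have only $O(\delta R^2)$ levels within $\delta$ of zero. Letting $\delta\to0$, we find $\|1_Z(\sgn H-\sgn H'')\|_2=o(R)$, where $1_Z$ restricts to $Z$. The trace norm is then $o(R^2)$.

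We may test this operator against any function of $\theta$ bounded by one, even one that depends on $R$. Choosing the sign of $n-\mu_+/2\pi$, or the sign of $J$, gives Eq.~\eqref{eq:strong}. A shrinking neighborhood of the pole can be omitted here because $n$ and $J$ are bounded at fixed $\Lambda$. This proves (B).

We turn to the physical content of the solution. The edge of a core lies at
\begin{equation}
\sin\theta_c=\frac{\nu}{2Rq_c}.
\end{equation}
In the BEC regime the gap, density, and current vanish continuously there. In the BCS regime the stripe-free vortex has core radius $R\sin\theta_c=\nu a/2$, independent of the density. At its edge $|\Delta|$ drops from $2\kappa\sqrt\mu$ to zero and $J$ drops from $\kappa\mu/\pi$ to zero, while $n$ stays continuous.

Statement (B) confirms that a normal gas fills the core when $\mu>0$, as argued in Ref.~\cite{He23}. However, that gas is uniform, at rest, and less dense than the belt. The density peak and reversed current do not grow into macroscopic features as $\nu$ increases.

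The belt closes at the equator when $\nu$ reaches
\begin{equation}
\nu_{\max}=\frac{2R}{a}\sqrt{1+a^2\min(\mu,0)} .
\end{equation}
With no assumption on the profile, pairing lowers the energy by an amount of order $R^2$ when $\nu/2R<q_c$, and Eq.~\eqref{eq:fast} excludes macroscopic pairing when $\nu/2R>q_2$. The two thresholds coincide for $\mu\le0$.

Put $x_c=\cos\theta_c$. Integrating $n$ and $\rho J/2$ over the sphere gives the particle number and angular momentum,
\begin{align}
\frac N{2R^2}&=\mu_++q_c^2\big[x_c-(1-x_c^2)\,\mathrm{artanh}\,x_c\big],\label{eq:N}\\
L_z&=\frac{\nu N}2-\nu R^2\mu_+(1-x_c).
\end{align}
For $\mu>0$ these refer to the stripe-free vortex. When $\theta_c\ll1$, each core removes the angular momentum $\nu^3\mu a^2/16$. At weak coupling $\mu\simeq k_F^2$, and $a$ equals the coherence length $v_F/\Delta$. The reduction thus has the scaling found in Ref.~\cite{Prem}. There the coefficient depended on an assumed profile, whereas here it is fixed by minimizing the energy.

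\subsection{Energy spectrum and in-gap states}
The block of $H$ with $u\propto e^{im\phi}$ pairs spin-up orbitals of angular momentum $m$ with spin-down orbitals of angular momentum $\nu-m$. Its number of unpaired fermions is
\begin{equation}
\eta_m=N_{\uparrow,m}-N_{\downarrow,\nu-m}.
\end{equation}
This equals the number of negative levels in the block minus the number of spin-down orbitals. It therefore counts the net number of in-gap levels that have crossed zero energy on the way from large negative $m$~\cite{Prem}.

For $\mu<0$, the diagonal blocks of $H$ are bounded below by $|\mu|$ and above by $-|\mu|$, respectively. By the min-max principle there is no level in $(-|\mu|,|\mu|)$, and $\eta_m=0$ for every $R$, $\nu$, and $f$.

For $\mu>0$, the stripe-free vortex has
\begin{equation}\label{eq:eta}
\eta_m=\cN(m)-\cN(\nu-m)+o(R)
\end{equation}
after averaging over any window of $m$ whose width is proportional to $R$. With $\ell=R\sqrt\mu$ and $W=(\ell^2\sin^2\theta_c-m^2)_+^{1/2}$, the function $\cN$ is
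\begin{align}
\cN(m)&=\frac2\pi\int_0^{\theta_c}\Big(\ell^2-\frac{m^2}{\sin^2\theta}\Big)_+^{1/2}d\theta\nonumber\\
&=\frac2\pi\Big[\ell\arctan\frac W{\ell x_c}-|m|\arctan\frac W{|m|x_c}\Big].
\end{align}

To derive this, note that $m$ is conserved. Eq.~\eqref{eq:weyl} therefore remains valid with an extra continuous weight in $m/R$, where $p_x=(m-\nu/2)/\rho$. It extends to $\Phi=\sgn$ because the local levels vanish only on a set of measure zero. Moreover, $|f|^2\to d_*$ in measure, because the sequence saturates Eq.~\eqref{eq:LDA} and the minimizer of $\omega$ is unique for $q\ne q_c$.

In the belt, $E\ge2\kappa p>|h|$. Exactly one of the levels $h\pm E$ is then negative, so the belt contributes nothing to $\eta_m$. In the cores, each spin fills its free Fermi sea. The number of occupied orbitals with angular momentum $m$ is $(\mu-m^2/\rho^2)_+^{1/2}/\pi$ per unit meridional length. Integration over both cores gives Eq.~\eqref{eq:eta}.

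Since $\cN$ is convex and decreasing in $|m|$, $\eta_m$ is largest at $m=0$. A net number $\eta_0$ of levels cross zero in the range $m<0$, and as many cross in the same direction in the range $m>\nu$. This amounts to $\eta_0$ crossings per vortex. For $\theta_c\ll1$, the result depends only on $z=a\sqrt\mu/2$:
\begin{equation}\label{eq:fraction}
\frac{\eta_0}\nu=\frac2\pi\times\begin{cases}z,&z\le1,\\ z-\sqrt{z^2-1}+\arccos(1/z),&z\ge1.\end{cases}
\end{equation}

The ratio increases continuously from $0$ to $1$. In the BCS limit $z\to\infty$, the interval $0<m<\nu$ is negligible compared with the range $|m|\lesssim\nu z$ of the core states. We then recover the rule of $\nu$ branches~\cite{Volovik,He23}. At intermediate coupling, the number of crossings outside that interval is not fixed by the vorticity alone, and it vanishes at $\mu=0$. We caution that this count does not include in-gap branches that stay away from zero energy.

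\subsection{Implications}
Whether the cores are filled depends on the chemical potential of the vortex state, which can differ in sign from that of the gas at rest. The particle number is nondecreasing in $\mu$, and Eq.~\eqref{eq:N} holds without assumptions at $\mu=0$. With $k_F^2=N/2R^2$, the chemical potential must therefore be positive once
\begin{equation}
(k_Fa)^2>x_0-(1-x_0^2)\,\mathrm{artanh}\,x_0,
\end{equation}
where $x_0^2=1-(\nu a/2R)^2$. The right side falls from $1$ to $0$ as $\nu$ approaches $2R/a$. Within mean-field theory, even a gas prepared on the BEC side acquires normal cores at high enough vorticity.

We have not been able to decide whether a striped state has lower energy inside the transition rings for $\mu>0$. Three facts restrict that possibility. For $q>\kappa$, the second-order cost of any Fourier component of $f$ is $\ln(\sqrt{q^2+s^2}/\kappa)/4\pi>0$ by Eq.~\eqref{eq:slope}. For $q<\kappa$, a modulation of $\sqrt{d_*}$ with amplitude below $\min_\vp(E-|h|)$ keeps all $\varepsilon_j>|h|$, so Eq.~\eqref{eq:jensen} with $G=\sqrt t$ shows that it gains no energy. Finally, Eq.~\eqref{eq:weak} limits the gain from any profile to $\min\{\mu^2,(\kappa^2+\mu-q^2)_+^2\}/4\pi$ per area.

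Our results are leading-order statements at large $\nu$. They do not give the density at the pole itself, so they are compatible with the numerical results for $\nu\le3$. As in Ref.~\cite{He23}, azimuthal symmetry is imposed, and the splitting of an MQV is not addressed.

\section{Conclusion}\label{sec:conclusion}
At large vorticity, the BdG vortex pair on a spherical shell has a closed form across the BCS-BEC crossover. We have proved that the self-consistent state of lowest energy takes this form everywhere in the BEC regime and outside two explicit rings in the BCS regime. We have also proved that it is optimal everywhere among stripe-free profiles. The inner core is empty or holds a uniform normal gas at rest. The core radius, maximal vorticity, angular momentum, and spectral flow of the solution are elementary functions of $\nu$, $R$, $a$, and $\mu$.

\end{document}
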